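# Tight Metric Distortion Bounds for STV and for Scoring Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

The metric distortion of Single Transferable Vote (STV, or instant-runoff voting) with $m$ candidates has been known since 2017 to lie between $\Omega(\sqrt{\log m})$ and $O(\log m)$. We prove that it is $\Theta(\log m)$. The lower bound adapts a staggered-block construction that Fujii, Oh and Sakaue used for online elections.

We also prove the conjecture of Anagnostides, Fotakis and Patsilinakos that STV has distortion $O(D)$ in doubling dimension $D$, and we show that this bound is tight. In particular, STV has constant distortion in the Euclidean plane.

Finally, we show that the best distortion of a positional scoring rule is $(2+o(1))\ln m$. The previous bounds were $\Omega(\sqrt{\log m})$ and $O(m/\sqrt{\log m})$.

## 1. Introduction

### 1.1 The model

There are $n$ voters and $m\ge2$ candidates in a metric space with distance $d$. Several of them may share a location. Each voter submits a strict ranking of the candidates in nondecreasing order of distance. We write $\mathbb E_v$ for the average over voters, and $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

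The *social cost* of a candidate $c$ is $\mathrm{SC}(c)=\mathbb E_v\,d(v,c)$. The *distortion* of a winner $w$ is $\mathrm{SC}(w)/\min_c\mathrm{SC}(c)$, with $0/0=1$. The distortion of a rule is the supremum of this ratio over all instances and winners [2].

**STV** runs in rounds. In each round, every voter supports her favourite surviving candidate, and a candidate with the fewest supporters is eliminated. The last survivor wins.

A **positional scoring rule** is given by scores $\alpha_1\ge\dots\ge\alpha_m$ with $\alpha_1>\alpha_m$. A candidate receives $\alpha_j$ from each voter who ranks it $j$th, and a candidate with the highest total wins.

A metric space has **doubling dimension** at most $D$ if every closed ball can be covered by $2^D$ closed balls of half the radius. By the standard volume argument, a $D$-dimensional normed space has doubling dimension at most $3D$.

### 1.2 Previous results

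The best distortion of any deterministic rule is $3$ [2, 7]. Plurality and Borda have distortion $2m-1$, and Copeland has distortion $5$ [2]. Ranked Pairs and Schulze have distortion $\Theta(\sqrt m)$ [8]. For STV and for the best scoring rule, the order of growth has remained open. To our knowledge, the best previous bounds are the following (see also the survey [3]).

Skowron and Elkind [9] proved the bounds $\Omega(\sqrt{\log m})$ and $O(\log m)$ for STV, and asked what happens in low-dimensional Euclidean space. They also proved that every scoring rule has distortion $\Omega(\sqrt{\log m})$, and that the harmonic rule $\alpha_j=1/j$ achieves $O(m/\sqrt{\log m})$.

Anagnostides, Fotakis and Patsilinakos [1] proved that STV has distortion at most $15$ on the line and $O(D\log\log m)$ in doubling dimension $D$. They gave a lower bound of $\Omega(\sqrt D)$, with $D$ the doubling dimension of the candidate set. They conjectured an upper bound of $O(D)$.

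### 1.3 New results

| Setting | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| STV, general metrics | $\Omega(\sqrt{\log m})$ | $O(\log m)$ | $\Theta(\log m)$ |
| STV, doubling dimension $D$ | $\Omega(\sqrt D)$ | $O(D\log\log m)$ | $\Theta(D)$ |
| STV, Euclidean plane | $\Omega(1)$ | $O(\log\log m)$ | $\Theta(1)$ |
| Best scoring rule | $\Omega(\sqrt{\log m})$ | $O(m/\sqrt{\log m})$ | $(2+o(1))\ln m$ |

Our bounds for STV hold for every way of breaking ties.

**Theorem 1.** With $m\ge3$ candidates, the distortion of STV is at least $\frac23\log_2m-\frac73$ and at most $2\ln m+O(\log\log m)$.

Since $\frac23\log_2 m>0.96\ln m$, the leading constants differ by a factor of less than $2.1$.

**Theorem 2.** Let $D\ge1$ be an integer.

- (a) If the voters lie in a subspace of doubling dimension at most $D$, then STV has distortion at most $67D+116$. The number and locations of the candidates are unrestricted.
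- (b) For $D\ge3$, there is an instance in $\ell_\infty^D$ on which STV has distortion at least $(D-5)/3$. Its voters and candidates together form a space of doubling dimension at most $D$.

**Theorem 3.** In Euclidean space $\mathbb R^D$, the distortion of STV is $O(D)$ and $\Omega(D/\log D)$.

**Theorem 4.** Every positional scoring rule has distortion at least $2H_m-1$, even on the line. The rule with scores $\alpha_j=H_m-H_{j-1}$ has distortion at most $2H_m+O(H_m^{3/4})$ in every metric space.

### 1.4 The main idea

Fujii, Oh and Sakaue [6] prove a lower bound of $2+\sqrt5$ for online incumbent–challenger elections. They arrange the candidates in a chain leading away from the optimum. Some voters cut the chain into blocks of a fixed length. These voters prefer nearer blocks, but within a block they prefer the *farthest* candidate. Such a voter can be placed at a distance from the optimum proportional to the block length, however long the chain is. The block boundaries are staggered among the voters so that all links of the chain look alike. Their metric is related to the biased metrics of Charikar and Ramakrishnan [5].

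To fool STV we use layers of candidates at increasing distances from the optimum, as in [9]. The difficulty is that distant candidates need supporters in order to survive the early rounds. Those supporters must themselves be distant, which raises the optimal cost.

Staggered blocks let us reuse these supporters. Voters with block length $s$ protect the next $s$ layers at *every* stage of the count, yet they sit at distance only about $s/2$ from the optimum. We superimpose all block lengths with geometrically decreasing weights. The optimal cost then stays bounded while the layer sizes shrink by a factor of only two, which gives $\log_2 m$ layers.

Sections 2 and 3 develop this construction. The STV upper bounds (Section 4) and Theorem 4 (Section 5) use separate arguments.

## 2. The staggered election

Fix an integer $L\ge1$. Fix sets $I_0,\dots,I_L\subseteq[L]=\{1,\dots,L\}$ with $|I_i|=L-i$. They need not be nested.

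**Candidates.** For $0\le i\le L$, *layer* $i$ consists of the $2^{L-i}$ candidates $(i,a)$ with $a\in\{\pm1\}^{I_i}$. Layer $L$ has a single candidate, called $w$. There are $2^{L+1}-1$ candidates in total.

**Voters.** Put
$$W_0=2^L-1,\qquad W_g=2^{L-g}\quad(1\le g\le L),\qquad W_{L+1}=0.$$
For $1\le s\le L+1$, let $\omega_s=W_{s-1}-W_s\ge0$, so that $\sum_{s>g}\omega_s=W_g$. There are $\omega_s$ voters of each type $(s,\ell,z)$, where

- $s\in\{1,\dots,L+1\}$ is the *stride*, or block length;
- $\ell\in\{0,\dots,s-1\}$ is the *offset*;
- $z\in\{\pm1\}^L$ is the *label*.

The *route* of such a voter lists the candidates
$$(i,\,z|_{I_i})\qquad\text{with }0\le i<L\text{ and }i\equiv\ell\pmod s$$
in increasing order of $i$, followed by $w$.

A placement of the voters and candidates in a metric space is *faithful* if the following hold for every voter, where $s$ is her stride.

- **(F1)** Her distances to the candidates on her route increase strictly along the route.
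- **(F2)** If $c$ is on her route in layer $i$, and $c'$ is off her route in layer $j\ge i-s$, then she is strictly closer to $c$ than to $c'$.

**Lemma 5.** In a faithful placement, every candidate has a supporter in the first round, and STV elects $w$ regardless of how ties are broken.

*Proof.* For $0\le p<L$, say that the count is in *phase* $p$ if all layers below $p$ are gone, all layers above $p$ are intact, and layer $p$ is nonempty. The count starts in phase $0$. We show that in phase $p$ the next candidate eliminated lies in layer $p$. By induction, $w$ then wins.

Consider a voter of stride $s$ during phase $p$. Her route meets one of the layers $p+1,\dots,p+s$. Indeed, if $p+s\ge L$ it does so at $w$, and otherwise one of these $s$ indices is congruent to her offset. So the first surviving candidate on her route lies in a layer at most $p+s$. All survivors lie in layers at least $p$. By (F1) and (F2), *she supports the first surviving candidate on her route.*

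Let $c=(p+g,a)$ be a survivor, where $0\le g\le L-p$. Consider the voters whose type satisfies
$$s>g,\qquad \ell\equiv p+g\pmod s,\qquad z|_{I_{p+g}}=a.\tag{1}$$
Each of them has $c$ on her route. Any earlier candidate on her route lies in a layer at most $p+g-s<p$ and has been eliminated. So all of these voters support $c$.

For each stride $s>g$, exactly one offset and $2^{p+g}$ labels satisfy (1). Hence (1) describes $2^{p+g}W_g$ voters.

- If $g\ge1$, then $c$ has at least $2^{p+g}W_g=2^{p+L}$ supporters.
- If $g=0$, then (1) describes all the voters who have $c$ on their route. So $c$ has exactly $2^p(2^L-1)$ supporters.

Since $0<2^p(2^L-1)<2^{p+L}$, both claims follow. ∎

The strides are small on average. We have
$$\sum_s s\,\omega_s=\sum_{g=0}^LW_g=2^{L+1}-2,\qquad \sum_s s^2\omega_s=\sum_{g=0}^L(2g+1)W_g=6\cdot2^L-2L-6.$$
There are $2^Ls\,\omega_s$ voters of stride $s$, so $n=2^L(2^{L+1}-2)$. Let $s_v$ be the stride of voter $v$. These sums and the bound $\omega_s\le2^{L+1-s}$ give
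$$\mathbb E_v\,s_v=3-\frac{L}{2^L-1}<3,\qquad \Pr_v[s_v=s]\le 2s\,2^{-s}.\tag{2}$$

## 3. Lower bounds for STV

### 3.1 A faithful placement in $\ell_\infty$

**Proposition 6.** The staggered election has a faithful placement in $\ell_\infty^{2L+1}$ in which $w$ has distortion at least $2L/3-1$.

*Proof.* For a small $\varepsilon>0$, put
$$h_i=i+2\varepsilon,\qquad r_s=\frac{\min(s,L)+\varepsilon}{2}.$$
Work in $\mathbb R^L\times\mathbb R^{L+1}$ with the maximum norm. Let $e_0,\dots,e_L$ be the standard basis of the second factor.

- Place candidate $(i,a)$ at $h_i\cdot(a,e_i)$, where $a$ is extended by zeros outside $I_i$.
- Place a voter of type $(s,\ell,z)$ at $r_s\cdot(z,\sigma)$, where $\sigma_i=1$ if her route meets layer $i$, and $\sigma_i=-1$ otherwise.

A candidate is on a voter's route exactly when their signs agree in every nonzero coordinate of the candidate. Every candidate also has a zero coordinate. So for a voter $v$ of stride $s$ and a candidate $c$ in layer $i$,
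$$d(v,c)=\begin{cases}\max(h_i-r_s,\;r_s)&\text{if $c$ is on her route,}\\ h_i+r_s&\text{otherwise.}\end{cases}$$

To check (F1), note that every route candidate other than the first lies in a layer $i\ge\min(s,L)$. For such a layer, $h_i-r_s>r_s$. Since $h_i$ is strictly increasing, (F1) follows.

To check (F2), let $j\ge i-s$. Then $i-j\le\min(s,L)<2r_s$, so $h_j+r_s>h_i-r_s$. Also $h_j+r_s>r_s$, so (F2) holds.

By (2), we can choose $\varepsilon$ so that $\mathbb E_v\|v\|_\infty+2\varepsilon\le3/2$. A candidate in layer $0$ has norm $2\varepsilon$, so its social cost is at most $3/2$. The candidate $w$ has norm at least $L$, so its social cost is at least $L-3/2$. ∎

**Proof of the lower bound in Theorem 1.** Take $L=\lfloor\log_2(m+1)\rfloor-1\ge\log_2m-2$. Add $m-(2^{L+1}-1)$ extra candidates at a very distant point. They have no supporters, while every original candidate has one, so they are eliminated first. By Lemma 5, $w$ then wins. By Proposition 6, its distortion is at least $2L/3-1\ge\frac23\log_2m-\frac73$. ∎

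**Proof of Theorem 2(b).** Take $L=\lfloor(D-1)/2\rfloor$. Then $2L+1\le D$ and $2L/3-1\ge(D-5)/3$. The total number of voters and candidates is
$$2^L(2^{L+1}-2)+2^{L+1}-1<2^{2L+1}\le2^D.$$
A space with at most $2^D$ points has doubling dimension at most $D$. ∎

### 3.2 A faithful placement in Euclidean space

Here we use the freedom to choose sets $I_i$ that are not nested.

**Proposition 7.** Let $L=2^t-1$ with $t\ge1$. For suitable sets $I_i$, the staggered election has a faithful Euclidean placement of dimension at most $12\cdot2^t$ in which $w$ has distortion $\Omega(2^t/t)$.

*Proof.* Partition $[L]$ into parts $B_0,\dots,B_{t-1}$ with $|B_b|=2^b$. Let $I_i$ be the unique union of parts that has size $L-i$.

*Encoding labels.* For each integer $q\ge1$, there are $2^q$ unit vectors in $\mathbb R^{8q}$ with pairwise inner products at most $1/2$. To see this, take a maximal subset of the cube $\{\pm(8q)^{-1/2}\}^{8q}$ with such inner products. By Hoeffding's inequality, each member has inner product greater than $1/2$ with at most an $e^{-q}$ fraction of the cube. By maximality, the subset has at least $e^q$ members.

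So we can fix maps $\psi_b$ from $\{\pm1\}^{B_b}$ to the unit sphere of $\mathbb R^{8\cdot2^b}$ such that the images of distinct arguments have inner product at most $1/2$.

*Encoding offsets.* Let $\chi_s(i)=(\cos(2\pi i/s),\sin(2\pi i/s))$. If $i\not\equiv\ell\pmod s$, then $s\ge2$ and
$$1-\langle\chi_s(i),\chi_s(\ell)\rangle\ge2\sin^2(\pi/s)\ge8/s^2.$$

*The placement.* For a unit vector $y$, write $y^\pm=(y,\pm1)$. These vectors have norm $\sqrt2$, and $\langle y^-,\tilde y^+\rangle=\langle y,\tilde y\rangle-1$.

Our space is the orthogonal sum of one copy of $\mathbb R^{8\cdot2^b+1}$ for each part $B_b$, one copy of $\mathbb R^3$ for each stride, and one last coordinate. Its dimension is $8L+t+3(L+1)+1\le12\cdot2^t$.

For a candidate $c=(i,a)\ne w$, define a unit vector $u_c$ with these components:

- $\psi_b(a|_{B_b})^+/(2\sqrt t)$ for each part $B_b\subseteq I_i$, and zero for the other parts;
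- $\chi_s(i)^+/(3s)$ for each stride $s$;
- a last coordinate chosen to make $\|u_c\|=1$.

The last step is possible because the other components have total squared norm at most $\frac12+\frac29\cdot\frac{\pi^2}6<1$. Let $u_w$ be the unit vector in the last coordinate. Place each candidate $c$ of layer $i$ at $(i+1)u_c$.

Place a voter $v$ of type $(s,\ell,z)$ at the point with these components:

- $8s^2\sqrt t\;\psi_b(z|_{B_b})^-$ for each part $B_b$;
- $s^5\chi_s(\ell)^-$ for her own stride $s$;
- zero elsewhere.

Then $\|v\|\le\sqrt2\,(8s^2t+s^5)\le13\,t\,s^5$.

*Faithfulness.* We have $\langle v,u_w\rangle=0$. For $c=(i,a)\ne w$,
$$\langle v,u_c\rangle=4s^2\sum_{b:\,B_b\subseteq I_i}\Big(\langle\psi_b(z|_{B_b}),\psi_b(a|_{B_b})\rangle-1\Big)+\frac{s^4}{3}\Big(\langle\chi_s(\ell),\chi_s(i)\rangle-1\Big).$$
Every term is nonpositive. If $c$ is on the voter's route, every term vanishes. Otherwise some term is at most $-2s^2$.

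A route candidate $c$ in layer $i$ therefore satisfies
$$\|v-c\|^2=\|v\|^2+(i+1)^2,$$
which gives (F1). An off-route candidate $c'$ in layer $j$ satisfies
$$\|v-c'\|^2\ge\|v\|^2+(j+1)^2+4(j+1)s^2>\|v\|^2+(j+1+s)^2,$$
which gives (F2).

*Costs.* By (2), $\mathbb E_v\|v\|\le26\,t\sum_{s\ge1}s^62^{-s}=O(t)$. A candidate in layer $0$ has norm $1$, so its social cost is $O(t)$. The candidate $w$ has norm $2^t$, so its social cost is at least $2^t-O(t)$. ∎

For $D\ge24$, take $t=\lfloor\log_2(D/12)\rfloor$ and apply Lemma 5. This proves the lower bound in Theorem 3. The upper bound in Theorem 3 follows from Theorem 2(a), which we prove next.

## 4. Upper bounds for STV

Number the rounds $k=m,m-1,\dots,2$ by the number of surviving candidates. Let $C_k$ be the set of $k$ survivors, and let $C_1=\{w\}$ contain the winner. Let $S_k$ be the set of supporters of the candidate eliminated in round $k$. The only property of the elimination order that we use is
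$$|S_k|\le n/k.\tag{3}$$

For any point $y$, define
$$\phi_k(y)=\min_{c\in C_k}d(y,c),\qquad J_k(y)=\phi_{k-1}(y)-\phi_k(y)\ge0.$$
Each $\phi_k$ is $1$-Lipschitz, and
$$d(y,w)=\phi_m(y)+\sum_{k=2}^mJ_k(y).\tag{4}$$

**Lemma 8.** If $u$ is a voter outside $S_k$, then $J_k(u)=0$, and $J_k(y)\le2d(y,u)$ for every point $y$. In particular, if a voter $v$ belongs to a set $U$ of more than $n/k$ voters, then $J_k(v)\le2\operatorname{diam}(U)$.

*Proof.* The favourite of $u$ survives round $k$, so $J_k(u)=0$. The function $J_k$ is $2$-Lipschitz, which gives the bound at $y$. For the last statement, (3) shows that $U$ contains a voter outside $S_k$. ∎

Let $x$ be an optimal candidate. If $\mathrm{SC}(x)=0$, all voters are located at $x$. Lemma 8 and (4) then give $\mathrm{SC}(w)=0$.

Otherwise, rescale so that $\mathrm{SC}(x)=1$. Let $A$ be the set of voters within distance $2$ of $x$. By Markov's inequality, $|A|>n/2$.

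### 4.1 Proof of Theorem 2(a)

As in [1], we cover a ball of voters by smaller balls. We do so at all scales at once. This shows that a typical voter's increment $J_k(v)$ is small while many candidates remain.

The set $A$ lies in a ball of radius $4$ centred at any of its members. For each $i\ge1$, apply the doubling property $i$ times. This partitions $A$ into at most $2^{Di}$ cells of diameter at most $8\cdot2^{-i}$. Put
$$K_i=2^{(D+1)i+2}.$$

Call a cell at level $i$ *light* if it contains at most $n/K_i$ voters. The light cells at level $i$ contain at most $n2^{-i-2}$ voters in total. Let $G$ be the set of voters of $A$ that lie in no light cell at any level. Then
$$|G|>\frac n2-\sum_{i\ge1}n2^{-i-2}=\frac n4.$$

For $v\in G$, Lemma 8 gives two bounds.

- If $2\le k\le K_1$, take $U=A$. This gives $J_k(v)\le8$.
- If $K_i<k\le K_{i+1}$, take $U$ to be the cell of $v$ at level $i$. It has more than $n/K_i>n/k$ voters, so $J_k(v)\le16\cdot2^{-i}$.

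In round $k$, at most $n/k$ voters have $J_k(v)\ne0$. Using $\sum_{a<k\le b}1/k\le\ln(b/a)$ for positive integers $a\le b$, we obtain
$$\begin{aligned}\sum_{v\in G}\sum_{k=2}^mJ_k(v)&\le 8n\ln K_1+n\sum_{i\ge1}16\cdot2^{-i}\ln\frac{K_{i+1}}{K_i}\\&=n\,\big(8(D+3)+16(D+1)\big)\ln2\\&=n\,(24D+40)\ln 2.\end{aligned}$$

So some $v\in G$ has $\sum_kJ_k(v)\le(96D+160)\ln2$. This voter also has $\phi_m(v)\le d(v,x)\le2$. By (4) and the triangle inequality,
$$\mathrm{SC}(w)\le\mathrm{SC}(x)+d(x,v)+d(v,w)\le5+(96D+160)\ln2\le67D+116.\qquad∎$$

### 4.2 Proof of the upper bound in Theorem 1

The order $O(\log m)$ is due to [9]. The following argument gives the leading constant $2$.

Let $h=d(x,w)$. We may assume $h>0$. Put $\Delta_k=J_k(x)$, so that $\sum_k\Delta_k=h$ by (4). The set $A\setminus S_k$ is nonempty, so Lemma 8 gives $\Delta_k\le4$.

For a voter $v$, let $r_v=d(v,x)$. Let $p_v$ be the number of rounds $k$ with $v\in S_k$, and let $Y_v=\sum_{k:\,v\in S_k}\Delta_k$. By (3),
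$$\mathbb E_v(p_v+1)\le H_m,\qquad \mathbb E_vY_v\le\sum_{k=2}^m\frac{\Delta_k}{k}\le4\ln(h+1)+1.$$
The last inequality uses $\Delta_k\le4$ for $k\le\lceil h\rceil$, and $\sum_k\Delta_k=h$ for the remaining terms.

The rounds with $v\notin S_k$ form at most $p_v+1$ runs of consecutive rounds. During such a run, $\phi_k(v)$ is constant. Since $|\phi_k(x)-\phi_k(v)|\le r_v$, the value $\phi_k(x)$ rises by at most $2r_v$ during the run. Hence
$$h-Y_v\le2r_v(p_v+1).$$
Also $0\le h-Y_v\le h$. By the AM–GM inequality,
$$h-Y_v\le\sqrt{2h\,r_v(p_v+1)}\le\frac{h\,r_v}{2}+p_v+1.$$

Averaging over $v$ and using $\mathbb E_vr_v=1$ gives
$$h\le2H_m+8\ln(h+1)+2.$$
Thus $h=O(\log m)$. Substituting this into the right side gives $h\le2\ln m+O(\log\log m)$. Finally, $\mathrm{SC}(w)\le1+h$. ∎

## 5. Positional scoring rules: proof of Theorem 4

### 5.1 The lower bound

Let $\bar\alpha_g$ be the average of $\alpha_1,\dots,\alpha_g$. Since $\bar\alpha_g-\bar\alpha_{g+1}=(\bar\alpha_g-\alpha_{g+1})/(g+1)$, telescoping gives
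$$\sum_{g=1}^{m-1}\frac{\bar\alpha_g-\alpha_{g+1}}{g+1}=\alpha_1-\bar\alpha_m>0.$$
The weights $1/(g+1)$ sum to $H_m-1$. So some $g\in\{1,\dots,m-1\}$ satisfies
$$\bar\alpha_g-\alpha_{g+1}\le\frac{\alpha_1-\bar\alpha_m}{H_m-1}.$$

On the real line, put $g$ *good* candidates at $0$ and $m-g$ *bad* candidates at $2$. Put $n_0$ voters at $0$ and $n_1$ voters at $1$, where $n_0$ and $n_1$ are positive multiples of $g$. Choose the rankings as follows.

- The voters at $1$ rank all bad candidates above all good ones.
- Every voter ranks the same candidate $b$ first among the bad ones.
- Each of the two groups of voters uses the $g$ cyclic shifts of an order of the good candidates equally often.

The average of the last $g$ scores is at most $\bar\alpha_m$. So each good candidate scores at most $n_0\bar\alpha_g+n_1\bar\alpha_m$, while $b$ scores $n_0\alpha_{g+1}+n_1\alpha_1$. Therefore $b$ leads every good candidate by at least
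$$(\alpha_1-\bar\alpha_m)\Big(n_1-\frac{n_0}{H_m-1}\Big).$$

If $n_0/n_1<H_m-1$, every winner is bad and has distortion $1+2n_0/n_1$. Letting $n_0/n_1$ tend to $H_m-1$ from below gives the bound $2H_m-1$. ∎

### 5.2 The upper bound

Up to scaling, the scores $\alpha_j=H_m-H_{j-1}$ are the rank-order centroid weights of decision analysis [4]. Define the *penalty* $P_v(c)=H_{j-1}$, where $j$ is the position of $c$ in the ranking of $v$. A winner $w$ minimises $\mathbb E_vP_v(c)$.

Let $x$ be an optimal candidate. If $d(x,w)=0$, there is nothing to prove. Otherwise, rescale so that $d(x,w)=1$. Write
$$|c|=d(x,c),\qquad\delta_v=2d(v,x),\qquad\mu=\mathbb E_v\delta_v=2\,\mathrm{SC}(x).$$
The distortion of $w$ is at most $1+2/\mu$, so we need a lower bound on $\mu$. By the triangle inequality,
$$|c|+\delta_v<|c'|\quad\Longrightarrow\quad v\text{ ranks }c\text{ above }c'.\tag{5}$$

Fix an integer $q\ge4$, and put $\eta=1/q$ and $\beta=\eta/(q^2+1)$.

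**Lemma 9.** There is a nonempty set $G\subseteq\{c:|c|\le2\eta\}$ such that the quantity
$$\gamma_v=P_v(w)-\frac1{|G|}\sum_{c\in G}P_v(c)$$
is at least $1-\eta$ for every voter $v$ with $\delta_v\le\beta$.

*Proof.* Let $M(y)$ be the number of candidates with $|c|\le y$, and let $f(y)=H_{M(y)}$. Consider any voter with $\delta_v\le\beta$. Since $2\eta+\beta<1$, (5) shows that she ranks every candidate with $|c|\le2\eta$ above $w$. Hence $P_v(w)\ge f(2\eta)$.

*Case 1: $f(2\eta)-f(\eta)\ge1$.* Take $G=\{x\}$. By (5), every candidate she ranks above $x$ has $|c|\le\eta$. So $P_v(x)\le f(\eta)$ and $\gamma_v\ge1$.

*Case 2: $f(2\eta)-f(\eta)<1$.* Split $[\eta,2\eta]$ into $q^2+1$ intervals of length $\beta$. One of them, say $[a,a+\beta]$, satisfies $f(a+\beta)-f(a)\le1/(q^2+1)$.

Take $G=\{c:|c|\le a\}$, which contains $x$. Write $g=M(a)$ and $g+u=M(a+\beta)$. Then
$$\frac u{g+u}\le H_{g+u}-H_g\le\frac1{q^2+1},$$
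so $u/g\le\eta^2$.

By (5), the voter ranks all members of $G$ within her first $g+u$ positions. Their total penalty is largest when they occupy positions $u+1,\dots,u+g$. Also $P_v(w)\ge f(2\eta)\ge H_{g+u}$. Therefore
$$\gamma_v\ge\frac1g\sum_{j=u+1}^{u+g}\big(H_{g+u}-H_{j-1}\big)=\frac1g\sum_{k=u+1}^{u+g}\frac{k-u}{k}=1-\frac1g\sum_{j=1}^g\frac u{u+j}.$$
We have $u/(u+j)\le\frac12\sqrt{u/j}$ and $\sum_{j=1}^gj^{-1/2}\le2\sqrt g$. Hence $\gamma_v\ge1-\sqrt{u/g}\ge1-\eta$. ∎

With this set $G$, we have three bounds:

- $\gamma_v\ge1-\eta$ if $\delta_v\le\beta$, by Lemma 9;
- $\gamma_v\ge0$ if $\delta_v<1-2\eta$, by (5);
- $\gamma_v\ge-H_m$ for every voter.

Together they imply that every voter satisfies
$$\gamma_v\ge(1-\eta)\Big(1-\frac{\delta_v}\beta\Big)-\frac{H_m\,\delta_v}{1-2\eta}.$$

Since $w$ minimises the average penalty, $\mathbb E_v\gamma_v\le0$. Averaging the last display shows that $\mu>0$ and
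$$\frac1\mu\le\frac{H_m}{(1-\eta)(1-2\eta)}+\frac1\beta=H_m+O\!\left(\frac{H_m}q+q^3\right).$$
Take $q=\max\{4,\lceil H_m^{1/4}\rceil\}$. The distortion is then at most $1+2/\mu\le2H_m+O(H_m^{3/4})$. ∎

## 6. What remains open

Two finer questions are not settled here. The leading constant for STV, as a multiple of $\ln m$, is only confined to the interval $[2/(3\ln2),\,2]$. In Euclidean space, the bounds of Theorem 3 differ by a factor of $\log D$.

## References

1. I. Anagnostides, D. Fotakis and P. Patsilinakos. Dimensionality and coordination in voting: The distortion of STV. *AAAI*, 2022. Full version: arXiv:2109.02184.
2. E. Anshelevich, O. Bhardwaj, E. Elkind, J. Postl and P. Skowron. Approximating optimal social choice under metric preferences. *Artificial Intelligence* 264:27–51, 2018.
3. E. Anshelevich, A. Filos-Ratsikas, N. Shah and A. A. Voudouris. Distortion in social choice problems: The first 15 years and beyond. *IJCAI*, 2021. arXiv:2103.00911.
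4. F. H. Barron and B. E. Barrett. Decision quality using ranked attribute weights. *Management Science* 42(11), 1996.
5. M. Charikar and P. Ramakrishnan. Metric distortion bounds for randomized social choice. *SODA*, 2022.
6. K. Fujii, Y. Oh and S. Sakaue. Stay or switch? Metric distortion with online candidate arrivals. arXiv:2611.30683, 2026.
7. V. Gkatzelis, D. Halpern and N. Shah. Resolving the optimal metric distortion conjecture. *FOCS*, 2020.
8. D. Kempe. An analysis framework for metric voting based on LP duality. *AAAI*, 2020.
9. P. Skowron and E. Elkind. Social choice under metric preferences: Scoring rules and STV. *AAAI*, 2017.
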